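# Sharp tree-independence bounds for hyperbolic disk graphs, and a proof of the independence-degeneracy conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants and for every radius, the largest tree-independence number and the largest layered tree-independence number of an $n$-vertex hyperbolic uniform disk graph. We prove the conjecture of Dallard, Milanič, Munaro and Yang that fractionally tree-$\alpha$-fragile classes have bounded independence degeneracy. We prove the same conclusion for hereditary classes of strongly sublinear tree-independence number. Finally, we show that $k/(k+1)$ is the optimal exponent for clique-based separators in graphs of layered tree-independence number $k$.

## 1. Introduction

Write $\alpha(X)$ for the independence number of $G[X]$. The *tree-independence number* $\operatorname{tin}(G)$ is the least $k$ such that $G$ has a tree decomposition with $\alpha(X)\le k$ for every bag $X$. A *layering* is a partition $V_0,V_1,\dots$ of $V(G)$ in which every edge joins equal or consecutive layers. The *layered tree-independence number* $\operatorname{ltin}(G)$ is the least $k$ such that some tree decomposition and layering satisfy $\alpha(X\cap V_i)\le k$ for all bags $X$ and all $i$.

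A set $S$ is a *balanced separator* if every component of $G-S$ has at most $\frac23|V(G)|$ vertices. Logarithms are natural.

### 1.1 Hyperbolic uniform disk graphs

Let $\mathrm{HUDG}(r)$ be the class of intersection graphs of closed disks of radius $r$ in the hyperbolic plane. The best previous bounds for its $n$-vertex members are as follows.

- Dallard, Milanič, Munaro and Yang [1] proved $\operatorname{ltin}\le 6\lceil r/\tanh r\rceil$ and $\operatorname{tin}=O(\min\{\sqrt n,(1+1/r)\log^2n\})$. (Their introduction mentions $O(\log n)$ for $r=\Omega(\log n)$, but the bound it invokes gives $O(\log^2 n)$.)
- Bläsius et al. [2], extending Kisfaludi-Bak [5], found balanced separators covered by $O((1+1/r)\log n)$ cliques. They asked whether this improves for large $r$.
- Bläsius, Dohse, Haun and Merker [3] showed that $\operatorname{ltin}$ is unbounded. For $r=\Theta(\log n)$ they constructed vertex neighbourhoods of treewidth $\Omega(\log n)$ and clique number $O(\log\log n)$. This gives lower bounds of order $\log n/\log\log n$, that is, $r/\log r$.

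We close these gaps.

**Theorem 1.** Let $r>0$, $n\ge2$ and $\rho=\min\{r,1\}$. Taking maxima over graphs in $\mathrm{HUDG}(r)$ with at most $n$ vertices,
$$\max\operatorname{ltin}=\Theta\big(\min\{1+r,\ \log n\}\big),\qquad 
\max\operatorname{tin}=\Theta\Big(\frac{\log(1+\rho\sqrt n)}{\rho}\Big).$$
The upper bound on $\operatorname{tin}$ also bounds the number of cliques needed to cover each bag. For every $r\ge1$, one of these graphs has $\alpha(S)=\Omega(\log n)$ for every balanced separator $S$. All implied constants are absolute.

We take the bound $\operatorname{ltin}=O(1+r)$ from [1] and prove everything else below. In particular, for $r\ge 1$ the upper bound $O(\log^2n)$ and the lower bound $\Omega(\log n/\log\log n)$ both become $\Theta(\log n)$. The question of [2] has a negative answer, with no $\log\log n$ loss.

For $r\ge1$, the algorithms of [11, 12] now solve Max Weight Independent Set and Min Weight Feedback Vertex Set in time $n^{O(\log n)}$, compared with $n^{O(\log^2n)}$ in [1].

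### 1.2 Independence degeneracy

The *independence degeneracy* of $G$ is the least $d$ such that every nonnull induced subgraph $H$ has a vertex $v$ with $\alpha(N_H(v))\le d$.

A *$\beta$-general cover* of $G$ is a nonempty finite multiset of vertex sets such that every vertex lies in at least a $\beta$ fraction of them. Its *width* is the maximum of $\operatorname{tin}(G[A])$ over its members $A$. A class is *fractionally tree-$\alpha$-fragile* if, for some function $f$ and every positive integer $q$, all its graphs have $(1-1/q)$-general covers of width at most $f(q)$.

The main conjecture of [1] is that such classes have bounded independence degeneracy. It was verified there for bounded $\operatorname{ltin}$ and for fat objects. In general, [1] bounds only the ordinary degeneracy, by a polynomial in the clique number. Munaro [4] lists the conjecture as open.

**Theorem 2.** If $G$ has a $\beta$-general cover of width at most $k$, where $\beta>1/2$, then its independence degeneracy is at most $3k/(2\beta-1)$. This is sharp up to the factor $3$. In particular the conjecture holds, with bound $9f(3)$.

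The authors of [1] also asked whether clique-based separators of sublinear weight force bounded independence degeneracy. Munaro [4] showed that they do not. For hereditary classes, we show that a power saving suffices.

**Theorem 3.** Let $c\ge1$ and $0<\varepsilon<1$. Every hereditary class whose graphs satisfy $\operatorname{tin}(G)\le c|V(G)|^{1-\varepsilon}$ has bounded independence degeneracy.

By the main theorem of [4], for hereditary classes this hypothesis (for some $c,\varepsilon$) is equivalent to having clique-based separators of strongly sublinear weight. It is also equivalent to having strongly sublinear treewidth for each fixed clique number. Hence **every hereditary class in which treewidth is bounded by a function of the clique number has bounded independence degeneracy**. Such classes can have unbounded $\operatorname{tin}$ [14].

### 1.3 Clique-based separators

Galby, Munaro and Yang asked whether bounded $\operatorname{ltin}$ gives clique-based separators of sublinear weight (see [1, 6]). Munaro [4] proved that it does, with weight $O(n^{1-\varepsilon})$ for some $\varepsilon>0$ depending on the class. We find the optimal exponent. The weight and the number of cliques differ by a factor $O(\log n)$, so we count cliques.

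**Theorem 4.** Fix $k\ge1$. Every $n$-vertex graph with $\operatorname{ltin}\le k$ has a balanced separator that is a union of at most $8n^{k/(k+1)}$ cliques. For infinitely many $n$, some such graph requires $\Omega_k(n^{k/(k+1)}/\log^2n)$ cliques.

### 1.4 Standard facts

Every tree decomposition of a graph $G$ has the following two properties. The first is in [13, Chapter 7], and the second is the Helly property of subtrees.

**(F1)** For every $I\subseteq V(G)$, there is a bag $X$ such that each component of $G-X$ contains at most $|I|/2$ vertices of $I$. These components can be grouped into two sets, each containing at most $2|I|/3$ vertices of $I$.

**(F2)** For every family of pairwise intersecting connected vertex sets, some bag meets all of them.

## 2. Theorem 1: upper bounds

### 2.1 Large radii

As in [2, 5], we cut along geodesics. The new step is to use a randomly shifted dyadic grid to obtain an entire ideal triangulation in which every side is cheap. This avoids the logarithmic loss from recursion.

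**Proposition 5.** The intersection graph of at most $n$ hyperbolic disks with radii at least $1$, not necessarily equal, has a tree decomposition whose bags are unions of $O(\log n)$ cliques.

*Proof.* Work in the upper half-plane, with $|\cdot|$ the Euclidean modulus. Let $P$ be the set of hyperbolic centres and let $M=8n^2$.

*Choosing the grid.* For distinct $p,q\in P$, let $j(p,q)$ be the least integer $j$ with $2^j\ge M|p-q|$. Take an integer $j_0$ larger than all of these. Choose $\tau$ uniformly in $[0,2^{j_0})$ and put $\Gamma_j=\tau+2^j\mathbb Z$.

The probability that $\Gamma_{j(p,q)}$ has a point within $2|p-q|$ of $\operatorname{Re}p$ is at most $4/M$. So with probability at least $1/2$ this happens for no ordered pair. Since the grids are nested, we then have, for all distinct $p,q\in P$ and all $j$,
$$a\in\Gamma_j\ \text{ and }\ |p-a|\le2|p-q|\quad\Longrightarrow\quad 2^j<M|p-q|.\tag{1}$$
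As $j_0\to\infty$, with probability tending to $1$ all disks lie under one semicircle joining consecutive points of $\Gamma_{j_0}$. Fix $j_0$ and $\tau$ with both properties.

*The decomposition.* Repeatedly bisect the interval under that semicircle. To each resulting interval $[a,b]$ assign the closed ideal triangle with vertices $a,(a+b)/2,b$. Stop at a depth where the semicircles are lower than all disks.

These finitely many triangles cover all disks. They are indexed by a binary tree, and two of them meet in the hyperbolic plane only if they are parent and child. Let the bag of a triangle consist of the disks meeting it. Since disks are connected, this is a tree decomposition.

A disk of radius at least $1$ has area at least $2\pi(\cosh1-1)>\pi$, so it is not contained in an ideal triangle. Thus every disk in a bag meets a side of the triangle. It suffices to cover the disks meeting one side $\ell$ by $O(\log n)$ cliques.

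*Projecting onto a side.* The ends $a<b$ of $\ell$ are consecutive points of some $\Gamma_j$. Let $p^*$ be the point of $\ell$ nearest to $p$. An arclength coordinate of $p^*$ on $\ell$ is
$$s(p)=\log\frac{|p-a|}{|p-b|}.$$
Indeed, the isometry $z\mapsto(z-a)/(b-z)$ maps $\ell$ to the imaginary axis, and the projection onto that axis is $w\mapsto i|w|$.

Let $q\in P$ minimise $|q-a|$, and consider $p\in P$ with $s(p)\le0$. There are two cases.

- Suppose $|p-a|\ge(b-a)/(2M)$. Then $|p-b|\le(2M+1)|p-a|$, so $-\log(2M+1)\le s(p)\le0$.
- Suppose $|p-a|<(b-a)/(2M)$. If $|p-a|\ge2|q-a|$, then $|p-a|/2\le|p-q|\le2|p-a|$, and (1) gives $b-a<2M|p-a|$, a contradiction. Hence $|q-a|\le|p-a|<2|q-a|$. Also $(b-a)/2\le|p-b|\le2(b-a)$. So $s(p)$ lies in an interval of length $\log 8$ that does not depend on $p$.

The case $s(p)\ge0$ is symmetric. Therefore all the points $p^*$ lie in three segments of $\ell$ of total length $O(\log n)$. Cover the closed $1$-neighbourhood of these segments by $O(\log n)$ balls of radius $1$.

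A disk $D$ with centre $p$ that meets $\ell$ contains $p^*$. It therefore contains a disk $D'$ of radius $1$ with $p^*\in D'$. The centre of $D'$ lies in one of the covering balls, so $D$ contains the centre of that ball. Thus $O(\log n)$ points pierce all disks meeting $\ell$. ∎

### 2.2 Small radii

Bounding outerplanarity by hyperbolic isoperimetry is an idea from [2, 5]. We obtain the sharp bound by summing the lengths of nested cycles.

**Proposition 6.** For $r\le1$, every graph $G\in\mathrm{HUDG}(r)$ with at most $n$ vertices has a tree decomposition whose bags are unions of $O(\log(1+r\sqrt n)/r)$ cliques.

*Proof.* Let $Q$ be a maximal set of centres with pairwise distances greater than $r$. Each disk $v$ contains a point $q(v)\in Q$. Join every two points of $Q$ at distance at most $4r$ by a geodesic segment. The union of $Q$ and these segments is a plane graph $F$, with vertices at $Q$ and at the crossings.

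Since $r\le 1$, comparing areas shows that every ball of radius $10r$ contains $O(1)$ points of $Q$. So there is an absolute constant $C\ge1$ such that every ball of radius $r$ meets at most $C$ segments and at most $C$ edges of $F$. In particular, $F$ has total length at most $4Cnr$.

For $q\in Q$, let $F_q$ be the connected subgraph formed by $q$ and the segments ending at $q$. Each vertex of $F$ lies in at most $2C$ of these subgraphs. If $uv\in E(G)$, then $q(u)$ and $q(v)$ are at distance at most $4r$, so $F_{q(u)}$ and $F_{q(v)}$ share a vertex.

Given a tree decomposition of $F$, replace each bag $X$ by $\{v:F_{q(v)}\text{ meets }X\}$. The result is a tree decomposition of $G$, and the new bag is a union of at most $2C|X|$ cliques. It remains to bound the treewidth of $F$.

Repeatedly delete all vertices on the outer face, and suppose that $F$ disappears after exactly $m+1$ rounds. Then $F$ is $(m+1)$-outerplanar, so its treewidth is at most $3m+2$ [9]. Since $\log(1+r\sqrt n)/r\ge\log2$, we may assume $m\ge4C$.

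Let $o$ be a vertex deleted in the last round. Each earlier round deletes a cycle surrounding $o$. This gives disjoint nested cycles $C_1,\dots,C_m$, numbered from the inside.

Let $D_j$ be the hyperbolic distance from $o$ to $C_j$. A shortest segment from $o$ to $C_j$ meets $C_1,\dots,C_j$ and is covered by at most $D_j/r+1$ balls of radius $r$. Hence $j\le C(D_j/r+1)$. For $j\ge m/2$ this gives
$$D_j\ge x:=\frac{rm}{4C}.$$

In polar coordinates about $o$, the metric is $dt^2+\sinh^2t\,d\theta^2$. So each of these cycles has length at least $2\pi\sinh x$. Summing gives $\pi m\sinh x\le4Cnr$, and hence $x\sinh x\le nr^2$. Finally,
$$x\sinh x\ge4\sinh^2(x/2)\ge(e^{x/2}-1)^2.$$
Thus $x\le2\log(1+r\sqrt n)$, and $m\le 8C\log(1+r\sqrt n)/r$. ∎

Propositions 5 and 6 give the upper bound on $\operatorname{tin}$. For $r\le1$, the bound on $\operatorname{ltin}$ is that of [1]. For $r\ge1$, combine [1] with $\operatorname{ltin}\le\operatorname{tin}=O(\log n)$.

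## 3. Theorem 1: lower bounds

### 3.1 Large radii

Fix $r\ge1$ and an integer $h\ge1$. The vertices of $G_h$ are the dyadic intervals
$$J=[a2^{-l},(a+1)2^{-l}]\subseteq[0,10h],\qquad a\in\mathbb Z,\quad 0\le l\le h.$$
Call $l$ the *level* of $J$. Write $|J|$ for its length and $x_J$ for its midpoint. Distinct dyadic intervals have distinct midpoints. The *ancestors* of $J$ are the vertices containing it, including $J$ itself. There are $10h(2^{h+1}-1)$ vertices.

Represent $J$ by the disk of radius $r$ centred at $(x_J,|J|/\sinh r)$ in the upper half-plane. By the distance formula
$$\sinh\frac{d(z,w)}2=\frac{|z-w|}{2\sqrt{\operatorname{Im}z\operatorname{Im}w}},\tag{2}$$
distinct vertices $J,K$ are adjacent exactly when
$$(x_J-x_K)^2+\frac{(|J|-|K|)^2}{\sinh^2r}\le4|J||K|.$$
In particular,
$$JK\in E(G_h)\quad\Longrightarrow\quad|x_J-x_K|\le2\sqrt{|J||K|}.\tag{3}$$

Call distinct intervals *close* if they intersect and their levels differ by at most one. Close intervals are adjacent. This is clear for equal levels, and for $|K|=|J|/2$ it follows from $\sinh r>1$ and $\frac9{16}+\frac14\le2$.

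The graph also has edges between distant levels. The next lemma shows that they cannot make the independence number of a path small.

**Lemma 7.** Let $Z$ be the vertex set of a path from level $0$ to level $h$ in which consecutive intervals are close. Then $\alpha(Z)\ge|Z|/210\ge h/210$.

*Proof.* Let $A$ be the set of ancestors of members of $Z$. Write $A_l$ and $Z_l$ for the members of level $l$. We first show that $|A|\le4|Z|$.

Split $A_{l+1}$ into maximal runs of consecutive intervals. Each run contains a member of $Z_{l+1}$. To see this, start from a member of $Z$ with an ancestor in the run, and follow the path towards its level-$0$ end until it first reaches level $l+1$. Along the way, successive level-$(l+1)$ ancestors are equal or consecutive, so they stay in the run.

A run of $m$ intervals has at most $m/2+1$ parents. Therefore
$$|A_l|\le|Z_l|+\tfrac12|A_{l+1}|+|Z_{l+1}|.$$
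Summing over $l$ gives $|A|\le4|Z|$.

Call $J\in Z$ *bad* if it is adjacent to some $K\in Z$ whose level exceeds its own by at least $35$. Then (3) gives $|x_J-x_K|<2^{-16}|J|$. For $1\le t\le16$, consider the ancestor of $K$ of length $2^{-t}|J|$. It contains $x_K$ in its interior, and $x_J$ is an integer multiple of its length. So $x_J$ is one of its endpoints.

Thus the midpoint of each bad interval is an endpoint of at least $16$ members of $A$. The number of bad intervals is therefore at most $2|A|/16\le|Z|/2$.

Colour each remaining interval $[a2^{-l},(a+1)2^{-l}]$ of $Z$ by $(l\bmod35,\ a\bmod3)$. Two intervals of the same colour on different levels are nonadjacent because neither is bad. Two on the same level are nonadjacent by (3). One of the $105$ colour classes has size at least $|Z|/210$. ∎

**Proposition 8.** Every balanced separator $S$ of $G_h$ has $\alpha(S)\ge h/210$.

*Proof.* Partition the vertices into $10h$ *blocks* according to their level-$0$ ancestor. The blocks are connected and have equal size. By (3), there are no edges between blocks whose positions differ by at least $3$. So if $S$ meets at least $3h$ blocks, then $\alpha(S)\ge h$.

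Otherwise, the blocks disjoint from $S$ contain more than $7/10$ of all vertices. Hence two of them, $B$ and $B'$, lie in different components of $G_h-S$.

Form a rectangular board with rows $0,\dots,h$. Its columns are the consecutive level-$h$ intervals from one in $B$ to one in $B'$. Label the cell $(l,K)$ by the level-$l$ ancestor of $K$. Colour it black if its label is in $S$, and white otherwise. Cells sharing a side or a corner have equal or close labels.

No chain of white cells joins the first column to the last, since it would connect $B$ to $B'$ in $G_h-S$. By the Hex theorem [10], a chain of black cells, consecutive ones sharing a side or a corner, joins row $0$ to row $h$. Its labels contain a path as in Lemma 7, and this path lies in $S$. ∎

By (F1), $\operatorname{tin}(G_h)\ge h/210$. Taking $h$ maximal with $10h2^{h+1}\le n$ gives the lower bounds on $\operatorname{tin}$ and on separators for $r\ge1$. For bounded $n$, a single vertex suffices.

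For $\operatorname{ltin}$ we place the graph inside one neighbourhood, as in [3]. Suppose that $10h2^h\le\sinh r$, and add a disk centred at $z=(0,10h)$. Every other centre $w$ satisfies
$$|z-w|^2\le2(10h)^2\le4(10h)2^{-h}\sinh r\le4\sinh^2r\,\operatorname{Im}z\operatorname{Im}w.$$
By (2), the new vertex is adjacent to all others. Every layering of the new graph has at most three nonempty layers, so
$$\operatorname{ltin}\ge\operatorname{tin}/3\ge h/630.$$
Taking $h$ maximal with $10h2^{h+1}\le\min\{n,\sinh r\}$ gives $\operatorname{ltin}=\Omega(\min\{1+r,\log n\})$. When this minimum is bounded, which includes the case $r\le1$, the claim is trivial.

### 3.2 Small radii

Let $r\le1$ and $k=\lfloor\log(1+r\sqrt n)/(4r)\rfloor$. We may assume $k\ge1$, since otherwise a single vertex suffices.

Use Fermi coordinates $(s,t)$, in which the metric is $\cosh^2t\,ds^2+dt^2$. Hyperbolic distance is at least the Euclidean distance of the coordinates. In the square $[0,3r(k-1)]^2$, draw the rows $t=3rj$ and the columns $s=3rj$, for $0\le j<k$.

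Place centres at all crossings, and along the rows and columns so that consecutive centres are at distance at most $2r$. There are fewer than $2k^2$ arcs between consecutive crossings, each of length at most $3re^{3rk}$. So $4k^2e^{3rk}$ centres suffice. This number is at most $n$, because
$$2rk\,e^{3rk/2}\le 2e^{2rk}\sinh(2rk)=e^{4rk}-1\le r\sqrt n.$$

The centres on the union of a row and a column form a connected set, and any two such sets intersect. By (F2), every tree decomposition has a bag meeting all these sets. That bag meets every row or every column. Centres on different rows, or on different columns, are at distance at least $3r$. Hence $\operatorname{tin}\ge k$.

This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

The idea is to average over a maximum independent set, using the following inequality.

**Lemma 9.** Let $\operatorname{tin}(H)\le k$ and let $I$ be an independent set of $H$. For each $v\in I$, let $J_v\subseteq N_H(v)$ be independent. Then
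$$\sum_{v\in I}|J_v|\le k\,\alpha(H)+2k|I|\le3k\,\alpha(H).$$

*Proof.* Take a tree decomposition on a tree $T$ witnessing $\operatorname{tin}(H)\le k$. Let $T_u$ be the subtree of nodes whose bags contain $u$.

Each node lies in at most $k$ of the subtrees $T_v$ with $v\in I$. Root $T$ and process these subtrees in order of increasing depth of their top nodes. Every earlier subtree meeting $T_v$ contains the top node of $T_v$. So greedy colouring partitions $I$ into at most $k$ classes, each with pairwise disjoint subtrees.

Fix a nonempty class $I'$. Extend its subtrees to a partition of $V(T)$ into subtrees $S_v\supseteq T_v$, for $v\in I'$. Let $e_v$ be the number of edges of $T$ leaving $S_v$. Then $\sum_{v\in I'}e_v=2(|I'|-1)$.

For $u\in J_v$, the subtree $T_u$ meets $T_v$. So either $T_u\subseteq S_v$, or $T_u$ contains an edge leaving $S_v$. Since $J_v$ is independent, each such edge lies in $T_u$ for at most $k$ vertices $u\in J_v$. Hence
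$$J'_v=\{u\in J_v:T_u\subseteq S_v\}$$
has size at least $|J_v|-ke_v$.

Since the $S_v$ are disjoint, the sets $J'_v$ are disjoint and have no edges between them. Their union is independent, so
$$\sum_{v\in I'}|J_v|\le\alpha(H)+2k|I'|.$$
Summing over the classes proves the lemma. ∎

*Proof of Theorem 2.* The hypothesis passes to induced subgraphs, so it suffices to find one suitable vertex in a nonnull graph $G$.

Let $I$ be a maximum independent set of $G$. For $v\in I$, let $J_v$ be a maximum independent set in $N(v)$. Choose a member $A$ of the cover uniformly at random. Any two vertices both lie in $A$ with probability at least $2\beta-1$. Applying Lemma 9 to $G[A]$ gives
$$(2\beta-1)\sum_{v\in I}|J_v|\le\mathbb E\sum_{v\in I\cap A}|J_v\cap A|\le3k\,\alpha(G)=3k|I|.$$
So some $v\in I$ has $\alpha(N(v))\le3k/(2\beta-1)$.

For sharpness, take $K_{t,t}$ with $t\ge k$. Cover it by all sets consisting of one whole side and $k$ vertices of the other side. This cover has width at most $k$ and is $\beta$-general for $\beta=\frac12+\frac{k}{2t}$. The independence degeneracy is $t=k/(2\beta-1)$. ∎

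## 5. Proof of Theorem 3

Let $\mathcal C$ be the class. There is an integer $d\ge1$ with the following property.

**(★)** Suppose that a $3$-colourable graph in $\mathcal C$ has a subgraph obtained from a simple graph $F$ by subdividing each edge at most twice. Then $F$ is $d$-degenerate. In particular, $|E(F)|\le d|V(F)|$ and $\chi(F)\le d+1$.

Indeed, every $m$-vertex subgraph of a $3$-colourable member of $\mathcal C$ has treewidth less than $3cm^{1-\varepsilon}$. These subgraphs therefore form a subgraph-closed class with strongly sublinear separators. By Dvořák and Norin [8], such a class has polynomial expansion, so its depth-$1$ minors have bounded average degree. Every subgraph of $F$ is such a minor.

Suppose now that $G\in\mathcal C$ is nonnull and that $\alpha(N(v))\ge K\ge1$ for every vertex $v$. Since $\mathcal C$ is hereditary, it suffices to bound the integer $K$.

Let $I_0$ be a maximum independent set of $G$. For $v\in I_0$, choose an independent set $J_v\subseteq N(v)$ of size exactly $K$. For $I\subseteq I_0$, put
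$$g(I)=\alpha\Big(\bigcup_{v\in I}J_v\Big).$$
The ratio $g(I)/|I|$ equals $K$ on singletons and is at most $1$ on $I_0$. Claim A shows that it drops below $2$ on a set of size polynomial in $K$. Claim B shows that it cannot drop so quickly when $K$ is large.

Set $C=16c/(1-(2/3)^\varepsilon)$ and $s=(CK)^{1/\varepsilon}$.

**Claim A.** Some $I\subseteq I_0$ satisfies $|I|\le s$ and $g(I)<2|I|$.

*Proof.* Put $\varphi(I)=2|I|-g(I)$, so that $\varphi(I_0)\ge|I_0|$.

Let $I\subseteq I_0$ have size $m>s$. The graph induced by $I\cup\bigcup_{v\in I}J_v$ has at most $2Km$ vertices, so its tree-independence number is at most $\sigma=2cKm^{1-\varepsilon}$. By (F1), its vertex set splits into $X,A_1,A_2$, where $\alpha(X)\le\sigma$, no edge joins $A_1$ to $A_2$, and each $I_i=I\cap A_i$ has size at most $2m/3$.

Since $I$ is independent, $|I_1|+|I_2|\ge m-\sigma$. For $v\in I_i$ we have $J_v\subseteq A_i\cup X$. Take independent sets witnessing $g(I_1)$ and $g(I_2)$, delete $X$ from both, and take the union. This gives $g(I)\ge g(I_1)+g(I_2)-2\sigma$. Hence
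$$\varphi(I_1)+\varphi(I_2)\ge\varphi(I)-4\sigma.$$

Starting from $I_0$, split recursively until all sets have size at most $s$. Charge the loss $4\sigma$ of each split equally to the $m$ elements of the set being split. The split sets containing a given element have sizes greater than $s$, and each is at most $2/3$ as large as the previous one. So that element is charged at most
$$\frac{8cKs^{-\varepsilon}}{1-(2/3)^\varepsilon}=\frac12.$$
The values of $\varphi$ on the final sets sum to at least $|I_0|/2$, so one of them is positive. ∎

**Claim B.** Let $\gamma=1/(2d+2)$. If $I\subseteq I_0$ is the disjoint union of $I_1,\dots,I_t$, then
$$g(I)\ge\gamma\sum_{j=1}^tg(I_j)-8dt|I|.$$

*Proof.* Let $Z_j$ be an independent set witnessing $g(I_j)$. Define a graph $W$ on the pairs $(z,j)$ with $z\in Z_j$. Two distinct pairs are adjacent if their first coordinates are equal or adjacent in $G$. Then $|V(W)|=\sum_jg(I_j)$ and $\alpha(W)\le g(I)$.

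Give each pair $(z,j)$ an *owner* $v\in I_j$ with $z\in J_v$. Adjacent pairs have different second coordinates, and hence different owners.

Each graph $G[Z_i\cup Z_j]$ is bipartite. By (★), $W$ has at most $(d+1)(|Z_i|+|Z_j|)$ edges between its parts $i$ and $j$. So $W$ has average degree at most $2(d+1)t$. Let $W'$ be induced by the vertices of degree less than $\Delta=4(d+1)t$. It contains at least half of $V(W)$.

Choose an induced matching $M$ of $W'$ that is maximal subject to no two of its edges having the same unordered pair of owners. Let $F$ be the simple graph on $I$ whose edges are these pairs of owners.

Each edge of $M$ gives a path of length $2$ or $3$ in $G$ between its owners, whose internal vertices are its first coordinates. These internal vertices lie outside $I_0$. Since $M$ is induced, internal vertices of different paths are distinct and nonadjacent. So $I$ together with all internal vertices induces a $3$-colourable graph. By (★), $|M|\le d|I|$ and $\chi(F)\le d+1$.

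Delete from $W'$ the ends of the edges of $M$ and all their neighbours. This removes at most $2\Delta d|I|$ vertices. By the maximality of $M$, the two owners of every remaining edge are adjacent in $F$. A proper colouring of $F$ thus gives a proper colouring of the remaining graph. Therefore
$$\alpha(W)\ge\frac{|V(W)|/2-2\Delta d|I|}{d+1}=\gamma|V(W)|-8dt|I|.\qquad∎$$

To finish, fix an integer $t\ge2$ with $t^{-\varepsilon/2}\le\gamma$, and put $L=8dt$. We claim that, for all $j\ge0$ and $I\subseteq I_0$,
$$|I|\le t^j\quad\Longrightarrow\quad g(I)\ge(\gamma^jK-2L)|I|.$$
This is clear for $j=0$. For the inductive step, split $I$ into $t$ possibly empty sets of size at most $t^{j-1}$, apply Claim B, and use $\gamma\le1/2$.

Take the least $j$ with $t^j\ge s$. Then $\gamma^j\ge(ts)^{-\varepsilon/2}=t^{-\varepsilon/2}(CK)^{-1/2}$. For the set given by Claim A, we obtain
$$2>t^{-\varepsilon/2}\sqrt{K/C}-2L.$$
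Hence $K<Ct^{\varepsilon}(2L+2)^2$, a bound depending only on $\mathcal C$. ∎

## 6. Proof of Theorem 4

**Upper bound.** We combine the usual deletion of layers with Ramsey clique peeling, an argument credited to Bucić in [1] and also used in [4].

Fix a tree decomposition and a layering witnessing $\operatorname{ltin}(G)\le k$. Let $w$ be the power of two with $\frac12n^{1/(k+1)}<w\le n^{1/(k+1)}$.

For some residue modulo $w$, the layers whose indices have that residue contain at most $n/w$ vertices in total. Put these vertices in the separator as singleton cliques. The rest of $G$ splits into strips of fewer than $w$ layers, with no edges between strips.

If no strip has more than $n/2$ vertices, we are done. Otherwise let $B$ be the unique such strip, and let $X$ be the bag given by (F1) for $I=V(G)$. Adding $X\cap B$ gives a balanced separator. The set $X\cap B$ is the union of fewer than $w$ sets $Y_i=X\cap V_i$, each with $\alpha(Y_i)\le k$.

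If $k=1$, each $Y_i$ is a clique, and we have used at most $n/w+w\le3\sqrt n$ cliques.

Suppose $k\ge2$. For $u=w,w/2,\dots,1$ in turn, remove cliques of size $u$ from each $Y_i$ for as long as possible. The stage $u=w$ uses at most $n/w$ cliques over all $i$.

At the start of a later stage $u$, the remainder of $Y_i$ has no clique of size $2u$. By the Erdős–Szekeres bound it has fewer than $\binom{2u+k-1}{k}\le(2u)^k$ vertices. So this stage uses at most $2^ku^{k-1}$ cliques in $Y_i$. Summing over $u\le w/2$ gives at most $4w^{k-1}$ cliques for each $Y_i$. The total number of cliques is at most
$$2n/w+4w^k\le8n^{k/(k+1)}.$$

**Lower bound.** Bradač [7] proved that the Ramsey numbers satisfy $R(s,t)\ge c_st^{s-1}/(\log t)^{2s-4}$ for every fixed $s\ge3$, with $c_s>0$. Hence, for all large $w$, there is a graph $H$ with $\alpha(H)\le k$, clique number at most $w$, and
$$m:=|V(H)|=\Omega_k\big(w^k/(\log w)^{2k-2}\big).$$
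For $k=1$, take $H=K_w$.

Take disjoint copies $H_1,\dots,H_w$ of $H$, and $m$ disjoint paths with $w$ vertices each. Join every vertex of $H_i$ to the $i$th vertex of every path. The resulting graph $G$ has $n=2mw$ vertices.

Let layer $i$ consist of $H_i$ and the $i$th vertices of the paths. For each path, form a bag consisting of that path and all the $H_i$. These bags, in any linear order, form a tree decomposition. A bag meets layer $i$ in $H_i$ and one vertex complete to $H_i$. So $\operatorname{ltin}(G)\le k$.

A clique of $G$ meets at most one path and contains at most $w$ vertices of $\bigcup_iH_i$. Delete any union of at most $m/10$ cliques. At least $9m/10$ paths are untouched, and at least $9mw/10$ vertices of $\bigcup_iH_i$ survive. Each of these surviving vertices has a neighbour on every untouched path. So one component has at least $9n/10$ vertices.

Every balanced separator therefore needs more than $m/10$ cliques. Finally,
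$$m^{k+1}=m^k\cdot m=\Omega_k\big((mw)^k/(\log w)^{2k-2}\big),$$
so $m=\Omega_k(n^{k/(k+1)}/\log^2n)$. ∎
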